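\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bC}{\mathbb{C}}

\title{Exact Transversality for Zero Divisors in the Set Algebra\\ with a Nonnegative Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how spread out two zero divisors in the set algebra can be when one of them is nonnegative. Pouzet proved that the supports of zero divisors of degrees $m$ and $n$ have a common transversal whose size is bounded in terms of $m$ and $n$ alone. His upper bound is of Ramsey type, his lower bound is $(m+1)(n+1)-2$, and he raised the possibility of a quadratic upper bound. We prove that his lower bound is the exact value when one factor is nonnegative and the other is arbitrary. A sharp hypergraph version of the Gottlieb--Kantor theorem follows. We then turn to complex coefficients. A polynomial bound holds if the values of one factor lie in a fixed sector narrower than a half-plane. With no restriction, transversals of size $2mn$ can be necessary. We do not decide whether a polynomial bound holds for arbitrary coefficients, but we reduce this question to nilpotent elements.
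\end{abstract}

\section*{Introduction}

The set algebra consists of functions on the finite subsets of a set $E$. Two functions are multiplied by summing over all ways of splitting a set into two parts. Cameron~\cite{Cameron} used its invariant subalgebras to count the orbits of permutation groups, and conjectured that such an orbit algebra is an integral domain whenever the group has no finite orbit. The set algebra itself has many zero divisors, so the conjecture is a statement about what these can look like.

A classical result of this kind is the \emph{Gottlieb--Kantor Theorem}~\cite{Gottlieb,Kantor}: multiplication by the constant function on points is injective in degree $n$ as soon as $|E|\geq 2n+1$. Pouzet~\cite{Pouzet} proved Cameron's conjecture through a far-reaching extension of it. If two nonzero functions of degrees $m$ and $n$ have product zero, then a single set of at most $\tau(m,n)$ points meets every set on which either function is nonzero.

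How large is $\tau(m,n)$? Pouzet showed that $\tau(1,n)=2n$ and that
\begin{equation}\label{eq:pouzet}
\tau(m,n)\geq (m+1)(n+1)-2\,.
\end{equation}
His upper bound comes from iterating Ramsey's theorem and is astronomical already for $m=n=2$. He remarks that a bound quadratic in $m+n$ cannot be ruled out~\cite[Introduction]{Pouzet}. We know of no published improvement on either side. For an ungraded analogue, in which polynomials are multiplied pointwise on the Boolean cube, polynomial bounds were found recently by Kothari, Kovacs-Deak, Wang and Yang~\cite{KKWY}.

We settle the problem exactly when one factor is nonnegative. This covers multiplication by the indicator function of any hypergraph, and hence by any orbit sum. The other factor is unrestricted, so the product can still vanish through cancellation. In this paper we:
\begin{itemize}[label=$\triangleright$]
\item prove an exchange property for the supports of an arbitrary pair of zero divisors (Theorem~\ref{thm:exchange});
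\item deduce that the right-hand side of~\eqref{eq:pouzet} is the \emph{exact} value for pairs with a nonnegative factor, and obtain the exact bounds for each support separately (Theorems~\ref{thm:main} and~\ref{thm:sharp});
\item obtain a polynomial bound when one factor takes its values in a sector narrower than a half-plane (Theorem~\ref{thm:sector});
\item show that $\tau(m,n)\geq 2mn$ whenever $m$ is a power of two dividing $n$ (Theorem~\ref{thm:lower}), so that~\eqref{eq:pouzet} is not tight for general coefficients.
\end{itemize}
This falls short of a full answer to Pouzet's question. For arbitrary coefficients we prove no polynomial upper bound.

The method is to commute number operators past a multiplication operator. Doing so $n$ times isolates a single term of the second factor, at the price of $n$ further copies of the first. The underlying identity is familiar from differential algebra~\cite{Ritt}, where $yz=0$ implies $y^{j+1}z^{(j)}=0$, and it is a relative of the Dedekind--Mertens lemma. Annihilator arguments for linear forms in the set algebra also appear in Yu's work on permanents~\cite{Yu}. What gives the exact bound is that we run the identity in the polynomial ring, where the overlaps between sets stay visible, and apply it to a union of sets of maximum size.

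\textbf{Structure of the paper.} Section~\ref{sec:background} fixes notation and records two elementary lemmas. Section~\ref{sec:exchange} contains the exchange theorem and its consequence for nilpotency. The exact bounds are derived in Section~\ref{sec:transversals}, with applications to inclusion matrices in Section~\ref{sec:GK}. Complex coefficients are treated in Section~\ref{sec:complex}, and Section~\ref{sec:conclusion} describes what remains open.

\section{Background: the set algebra}\label{sec:background}

Our terminology is mostly that of~\cite{Pouzet}. Throughout, $\bK$ is a field of characteristic zero, $E$ is a finite or infinite set, and $[E]^m$ is the set of its $m$-element subsets.

\begin{defi}[Set algebra]
A \emph{form of degree $m$} is a function $f:[E]^m\to\bK$. Its \emph{support} is $\supp f:=\{A: f(A)\neq0\}$. The product of forms $f$ and $g$ of degrees $m$ and $n$ is the form
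\[
(f\star g)(Q):=\sum_{A\in[Q]^m} f(A)\,g(Q\setminus A)\qquad (Q\in[E]^{m+n})\,.
\]
This product is commutative and associative, and we write $f^{\star k}$ for its powers. A \emph{zero pair of type $(m,n)$} is a pair of nonzero forms $f,g$ of degrees $m,n\geq1$ with $f\star g=0$.
\end{defi}

Restriction of forms to a subset of $E$ commutes with $\star$.

\begin{defi}[Transversality]
Let $\cH$ be a family of nonempty finite sets. A \emph{transversal} of $\cH$ is a set that meets every member. The least size of a transversal is denoted $\tau(\cH)$, and the largest number of pairwise disjoint members is denoted $\nu(\cH)$.

Pouzet's number $\tau(m,n)$ is the maximum of $\tau(\supp f\cup\supp g)$ over all zero pairs of type $(m,n)$ and all fields of characteristic zero. We write $\tau^+(m,n)$ for the maximum over complex zero pairs in which the values of $f$ are nonnegative reals.
\end{defi}

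\begin{conv}\label{conv:series}
We identify a form $f$ with the formal series $\sum_A f(A)x_A$, where $x_A:=\prod_{v\in A}x_v$. \emph{Juxtaposition denotes the ordinary product of series}, in which $x_v^2\neq0$. It is well defined because a monomial has only finitely many divisors. Thus $f\star g$ is the squarefree part of $fg$. A monomial \emph{occurs} in a series if its coefficient is nonzero.
\end{conv}

\subsection{Two elementary lemmas}

These are needed only in Section~\ref{sec:complex}. The first lets us assume that $E$ is finite.

\begin{lem}\label{lem:finite}
If $t\geq0$ is an integer and $\tau(\cH)>t$, then $\tau(\cH')>t$ for some finite $\cH'\subseteq\cH$.
\end{lem}
\begin{proof}
For $t=0$ one member suffices. For $t>0$ fix $A\in\cH$. For each $v\in A$, the members avoiding $v$ have transversality greater than $t-1$. By induction so does a finite subfamily $\cH_v$ of them. Take $\cH':=\{A\}\cup\bigcup_{v\in A}\cH_v$.
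\end{proof}

The second turns a bound for one support into a bound for both.

\begin{lem}\label{lem:both}
Fix $n\geq 1$ and a set $\Sigma\subseteq\bK$. Suppose that for $1\leq j\leq m$, every zero pair $(h,g')$ of type $(j,n)$ in which $h$ has values in $\Sigma$ satisfies $\tau(\supp h)\leq t_j$, where $t_j\geq0$. Then every zero pair $(f,g)$ of type $(m,n)$ in which $f$ has values in $\Sigma$ satisfies
\[
\tau(\supp f\cup\supp g)\leq t_1+\dots+t_m\,.
\]
\end{lem}
\begin{proof}
We use induction on $m$. Let $U$ be a transversal of $\supp f$ with $|U|\leq t_m$, and let $g_0$ be the restriction of $g$ to $E\setminus U$. If $g_0=0$ we are done.

Otherwise choose $S$ minimal under inclusion among the sets $A\cap U$ with $A\in\supp f$. Then $S\neq\emptyset$. Define a nonzero form on $E\setminus U$, of degree $m-|S|$, by $h(C):=f(S\cup C)$. For $Q\subseteq E\setminus U$, minimality implies that every member of $\supp f$ inside $S\cup Q$ contains $S$. Hence
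\[
(h\star g_0)(Q)=(f\star g)(S\cup Q)=0\,.
\]
A nonzero constant does not annihilate $g_0$, so $(h,g_0)$ is a zero pair of type $(m-|S|,n)$. Add to $U$ the transversal that the induction hypothesis provides for this pair.
\end{proof}

\section{Commutators and the exchange theorem}\label{sec:exchange}

For $v\in E$ let $\theta_v:=x_v\,\partial/\partial x_v$ be the \emph{number operator}, which multiplies each monomial by its exponent of $x_v$. Three of its properties matter here:
\begin{itemize}[label=$\triangleright$]
\item it is a derivation, so its commutator with multiplication by $f$ is multiplication by $\theta_vf$;
\item every monomial that occurs in $\theta_vh$ also occurs in $h$;
\item if $g$ is a form of degree $n$ and $B=\{v_1,\dots,v_n\}$, then
\begin{equation}\label{eq:isolate}
\theta_{v_n}\cdots\theta_{v_1}g=g(B)\,x_B\,.
\end{equation}
\end{itemize}

\subsection{The exchange theorem}

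\begin{thm}[Exchange]\label{thm:exchange}
Let $(f,g)$ be a zero pair of type $(m,n)$, and let $B\in\supp g$. Then every monomial that occurs in $x_Bf^{n+1}$ can be written as
\[
x_{A'_0}\,x_{A'_1}\cdots x_{A'_n}\,x_{B'}\qquad\text{with } A'_0,\dots,A'_n\in\supp f\,,\quad B'\in\supp g\,,\quad A'_0\cap B'\neq\emptyset\,.
\]
\end{thm}
\begin{proof}
For $j\geq0$ let $W_j$ be the vector space of series all of whose monomials have the shape
\[
x_{A'_0}\cdots x_{A'_j}\,x_{B'}\qquad\text{with } A'_i\in\supp f\,,\quad B'\in\supp g\,,\quad A'_0\cap B'\neq\emptyset\,.
\]
Each $\theta_v$ maps $W_j$ into itself. Multiplication by $f$ or by $\theta_vf$ maps $W_j$ into $W_{j+1}$.

Write $B=\{v_1,\dots,v_n\}$, and put $g_0:=g$ and $g_{j+1}:=\theta_{v_{j+1}}g_j$. We claim that
\begin{equation}\label{eq:claim}
f^{j+1}g_j\in W_j\qquad(0\leq j\leq n)\,.
\end{equation}
Since $f\star g=0$, no squarefree monomial occurs in $fg$. Every monomial of $fg$ therefore comes from two intersecting sets, which is~\eqref{eq:claim} for $j=0$.

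Suppose that~\eqref{eq:claim} holds for some $j<n$, and abbreviate $\theta:=\theta_{v_{j+1}}$. The product rule gives
\[
f^{j+2}g_{j+1}=f\cdot\theta\bigl(f^{j+1}g_j\bigr)-(j+1)\,(\theta f)\cdot f^{j+1}g_j\,.
\]
Both terms on the right lie in $W_{j+1}$, and~\eqref{eq:claim} follows by induction. Finally, $g_n=g(B)x_B$ by~\eqref{eq:isolate}, and $g(B)\neq0$.
\end{proof}

\subsection{Zero divisors and nilpotency}

The squarefree part of the theorem says that a zero divisor becomes nilpotent once $n$ points are deleted.

\begin{cor}\label{cor:nilpotent}
Let $(f,g)$ be a zero pair of type $(m,n)$, and let $B\in\supp g$. Then the restriction $z$ of $f$ to $E\setminus B$ satisfies $z^{\star(n+1)}=0$.
\end{cor}
\begin{proof}
If $z^{\star(n+1)}(Q)\neq0$, then the squarefree monomial $x_Bx_Q$ occurs in $x_Bf^{n+1}$. None of the monomials in Theorem~\ref{thm:exchange} is squarefree.
\end{proof}

\section{From exchange to transversals}\label{sec:transversals}

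To use Theorem~\ref{thm:exchange} in full we must know which monomials occur in $f^{n+1}$. This is the only place in the upper bound where the values of $f$ matter.

\begin{defi}
A form $f$ is \emph{$k$-faithful} if $x_{A_1}\cdots x_{A_k}$ occurs in $f^k$ for all $A_1,\dots,A_k\in\supp f$, with repetitions allowed.
\end{defi}

The coefficient in question is a nonempty sum of products of $k$ nonzero values of $f$. Hence $f$ is $k$-faithful in each of the following cases:
\begin{itemize}[label=$\triangleright$]
\item its values are nonnegative reals;
\item its nonzero values are complex numbers with argument in $(-\frac{\pi}{2k},\frac{\pi}{2k})$;
\item its values on the members of $\supp f$ are algebraically independent over $\mathbb{Q}$.
\end{itemize}

\begin{lem}[Maximal unions]\label{lem:union}
Let $(f,g)$ be a zero pair of type $(m,n)$ in which $f$ is $(n+1)$-faithful. Choose $A_0,\dots,A_n\in\supp f$, with repetitions allowed, such that $U:=A_0\cup\dots\cup A_n$ is as large as possible. Then $U$ meets every member of $\supp g$.
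\end{lem}
\begin{proof}
Suppose that $B\in\supp g$ is disjoint from $U$. The monomial $x_{A_0}\cdots x_{A_n}x_B$ occurs in $x_Bf^{n+1}$ and involves exactly $|U|+n$ variables. By Theorem~\ref{thm:exchange} it equals $x_{A'_0}\cdots x_{A'_n}x_{B'}$ with $A'_0\cap B'\neq\emptyset$. Counting its variables from this second expression gives
\[
|U|+n=|A'_0\cup\dots\cup A'_n\cup B'|\leq|A'_0\cup\dots\cup A'_n|+(n-1)\leq|U|+n-1\,,
\]
a contradiction.
\end{proof}

\begin{thm}[Transversality]\label{thm:main}
Let $(f,g)$ be a zero pair of type $(m,n)$ in which $f$ is $(n+1)$-faithful, for instance nonnegative. Then:
\begin{enumerate}[label=(\Roman*)]
\item $\tau(\supp g)\leq m(n+1)$;
\item $\tau(\supp f)\leq(m+1)n$ and $\nu(\supp f)\leq2n$;
\item $\tau(\supp f\cup\supp g)\leq(m+1)(n+1)-2$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (I) is immediate from Lemma~\ref{lem:union}. For the rest, fix $B\in\supp g$. A union of $n+1$ pairwise disjoint members of $\supp f$ has the largest possible size. The lemma therefore gives:
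\begin{equation}\label{eq:block}
\text{any $n+1$ pairwise disjoint members of $\supp f$ together meet every member of $\supp g$.}
\end{equation}

(II) Take a maximal family of pairwise disjoint members of $\supp f$ that avoid $B$. By~\eqref{eq:block} it has at most $n$ members. Its union together with $B$ is a transversal of $\supp f$, of size at most $mn+n$. Moreover, in any family of pairwise disjoint members of $\supp f$, at most $n$ meet $B$ and at most $n$ avoid it.

(III) The bound to be proved equals $m(n+1)+n-1$. We distinguish two cases.

Suppose first that $\supp f$ does not contain $n+1$ pairwise disjoint members. Take $U=A_0\cup\dots\cup A_n$ as in Lemma~\ref{lem:union}. After reordering, $A_0$ meets $A_1\cup\dots\cup A_n$. If some $A\in\supp f$ avoided $U$, then replacing $A_0$ by $A$ would enlarge the union. So $U$ is a transversal of both supports, and $|U|\leq m(n+1)-1$.

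Suppose next that $\supp f$ does contain $n+1$ pairwise disjoint members. Among all such families choose $A_0,\dots,A_n$ with the fewest members meeting $B$, and let $U$ be their union. By~\eqref{eq:block}, $U$ is a transversal of $\supp g$, and in particular some $A_i$ meets $B$. If some $A\in\supp f$ avoided $U\cup B$, then replacing this $A_i$ by $A$ would contradict our choice. Hence $U\cup B$ is a transversal of both supports. Since $U$ meets $B$, we have $|U\cup B|\leq m(n+1)+n-1$.
\end{proof}

\subsection{Sharpness}

The lower bound~\eqref{eq:pouzet} is due to Pouzet. We need it with a nonnegative factor, so we give a construction in which the signs are visible.

\begin{thm}[Exact value]\label{thm:sharp}
For all $m,n\geq1$, each bound in Theorem~\ref{thm:main} is attained by a real zero pair with $f$ nonnegative. In particular
\[
\tau^+(m,n)=(m+1)(n+1)-2\,.
\]
\end{thm}
\begin{proof}
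On a \emph{block} $P\sqcup Q$ with $|P|=|Q|=d$, define
\[
h_d^{\pm}:=\sum_{\sigma}\prod_{p\in P}\bigl(x_p\pm x_{\sigma(p)}\bigr)\,,\qquad
\ell_d^{\pm}:=\sum_{p\in P}x_p\pm\sum_{q\in Q}x_q\,,
\]
where $\sigma$ ranges over the bijections $P\to Q$. For every $\sigma$ we can write $\ell_d^{\mp}=\sum_p(x_p\mp x_{\sigma(p)})$. Since $(x_p+x_q)\star(x_p-x_q)=0$, it follows that
\[
h_d^{+}\star\ell_d^{-}=0\,,\qquad h_d^{-}\star\ell_d^{+}=0\,.
\]
A $d$-subset $A$ of the block receives the contribution $(\pm1)^{|A\cap Q|}$ from each $\sigma$ that maps $P\setminus A$ onto $A\cap Q$. Such $\sigma$ exist, and no other $\sigma$ contributes. So $h_d^+$ is nonnegative, and $\supp h_d^{\pm}$ consists of all $d$-subsets of the block. This family has transversality $d+1$ and contains two disjoint members.

Now take $n$ disjoint blocks with $d=m$. Let $f$ be the sum of their forms $h_m^+$, and let $g$ be the product of their forms $\ell_m^-$. Then $(f,g)$ is a zero pair of type $(m,n)$, with $\tau(\supp f)=(m+1)n$ and $\nu(\supp f)=2n$. The members of $\supp g$ are the sets with one point in each block, so a transversal of $\supp g$ contains a whole block. Consequently
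\[
\tau(\supp f\cup\supp g)=2m+(n-1)(m+1)=(m+1)(n+1)-2\,.
\]

For part (I) take $m$ disjoint blocks with $d=n$. Let $f$ be the product of their forms $\ell_n^+$, and let $g$ be the sum of their forms $h_n^-$. This is a zero pair of type $(m,n)$ with $f$ nonnegative and $\tau(\supp g)=m(n+1)$.
\end{proof}

\subsection{Recovering and extending the Gottlieb--Kantor theorem}\label{sec:GK}

Multiplication by a form is given by a weighted inclusion matrix. Theorem~\ref{thm:main} thus yields a rank criterion that depends only on a matching number.

\begin{cor}\label{cor:GK}
Let $E$ be finite, and let $\cH\subseteq[E]^m$ carry positive weights $f(A)$. Define a matrix with rows indexed by $[E]^n$ and columns by $[E]^{m+n}$ by
\[
M_{B,Q}:=\begin{cases}f(Q\setminus B)&\text{if $B\subseteq Q$ and $Q\setminus B\in\cH$,}\\ 0&\text{otherwise.}\end{cases}
\]
If $\nu(\cH)\geq2n+1$ or $\tau(\cH)\geq(m+1)n+1$, then the rows of $M$ are linearly independent. Neither threshold can be lowered, for any $m,n\geq1$.
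\end{cor}
\begin{proof}
A linear dependence among the rows is a nonzero form $g$ of degree $n$ with $f\star g=0$. Apply Theorem~\ref{thm:main}(II) and Theorem~\ref{thm:sharp}.
\end{proof}

For $m=1$ and unit weights this is the Gottlieb--Kantor theorem for consecutive levels. The usual passage to invariant functions extends the inequality of Livingstone and Wagner~\cite{LW} in the same way.

\begin{cor}
Let a group $G$ act on a finite set $E$, and let $\cH\subseteq[E]^m$ be a $G$-invariant family with $\nu(\cH)\geq2n+1$. Then the number of $G$-orbits on $[E]^n$ is at most the number of $G$-orbits on those $(m+n)$-sets that contain a member of $\cH$.
\end{cor}
\begin{proof}
Multiply by the indicator function of $\cH$. This is injective on forms of degree $n$ and preserves $G$-invariance. Every product is supported on sets that contain a member of $\cH$.
\end{proof}

\section{Complex coefficients}\label{sec:complex}

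Once cancellation is allowed in the powers of $f$, Lemma~\ref{lem:union} is no longer available, although Corollary~\ref{cor:nilpotent} still is. We first show that a polynomial bound survives a considerable amount of cancellation. We then show that the exact bound fails in general.

\subsection{Coefficients in a sector}

For $0\leq\alpha<\pi/2$ put $\Sigma_\alpha:=\{re^{i\varphi}: r\geq0,\ |\varphi|\leq\alpha\}$. The next proof uses the standard deletion induction for zero-free regions of matching and independence polynomials (cf.~\cite{HL,SS}). We include it in full.

\begin{lem}\label{lem:sector}
Let $z$ be a form of degree $m\geq1$ with values in $\Sigma_\alpha$, and suppose that $z^{\star(n+1)}=0$. Then
\[
\tau(\supp z)\leq\frac{3m(m+1)n}{\cos\alpha}\,.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:finite} we may assume that $E$ is finite, and we may assume $z\neq0$. Put $\delta:=1/(3(m+1))$.

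\emph{Step 1: rescaling.} Choose $c>0$ with $c\,|z(A)|>\delta$ for all $A\in\supp z$. For $u\in[0,\infty)^E$ write $u(A):=\sum_{v\in A}u_v$. The continuous function
\[
\Phi(u):=c\sum_A|z(A)|\,e^{-u(A)}+\delta\sum_vu_v
\]
tends to infinity with $u$, so it attains a minimum. Fix a minimiser $u$ and set
\[
w_A:=c\,z(A)\,e^{-u(A)}\,,\qquad d_v:=\sum_{A\ni v}|w_A|\,.
\]
Since $\partial\Phi/\partial u_v=\delta-d_v$, we have $d_v\leq\delta$ for all $v$, with equality on $T:=\{v:u_v>0\}$. A member $A$ of $\supp z$ avoiding $T$ would have $|w_A|>\delta$, which is impossible. So $T$ is a transversal of $\supp z$, and
\begin{equation}\label{eq:mass}
\Bigl|\sum_Aw_A\Bigr|\geq\cos\alpha\sum_A|w_A|=\frac{\cos\alpha}{m}\sum_vd_v\geq\frac{\delta\,|T|\cos\alpha}{m}\,.
\end{equation}

\emph{Step 2: a zero-free disc.} For $W\subseteq E$ let
\[
P_W(t):=\sum_{\cM}t^{|\cM|}\prod_{A\in\cM}w_A\,,
\]
where $\cM$ ranges over the families of pairwise disjoint $m$-subsets of $W$. Fix $t$ with $|t|\leq1$. We show by induction on $|W|$ that
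\[
P_W(t)\neq0\qquad\text{and}\qquad|P_{W\setminus\{v\}}(t)|\leq\bigl(1+\tfrac1m\bigr)|P_W(t)|\quad(v\in W)\,.
\]
The case $W=\emptyset$ is clear, since $P_\emptyset=1$. For $v\in W$ we have
\[
P_W=P_{W\setminus\{v\}}+t\sum_{v\in A\subseteq W}w_A\,P_{W\setminus A}\,.
\]
Applying the induction hypothesis $m-1$ times gives $|P_{W\setminus A}|\leq(1+\frac1m)^{m-1}|P_{W\setminus\{v\}}|\leq3\,|P_{W\setminus\{v\}}|$. Therefore
\[
|P_W|\geq(1-3\delta)\,|P_{W\setminus\{v\}}|=\frac{m}{m+1}\,|P_{W\setminus\{v\}}|>0\,,
\]
which completes the induction.

\emph{Step 3: the degree.} The coefficient of $t^j$ in $P_E$ is
\[
\frac{c^j}{j!}\sum_{Q\in[E]^{jm}}z^{\star j}(Q)\,e^{-u(Q)}\,,
\]
which vanishes for $j>n$. Thus $P_E(t)=\prod_{i=1}^n(1+\lambda_it)$ for some $\lambda_i\in\bC$, and $|\lambda_i|<1$ by Step~2. Comparing linear terms gives $|\sum_Aw_A|\leq n$. Together with~\eqref{eq:mass} this yields the stated bound on $|T|$.
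\end{proof}

\begin{thm}[Sector bound]\label{thm:sector}
Let $(f,g)$ be a complex zero pair of type $(m,n)$ in which $f$ has values in $\Sigma_\alpha$. Then
\[
\tau(\supp f)\leq\frac{7m^2n}{\cos\alpha}\,,\qquad\tau(\supp f\cup\supp g)\leq\frac{7m^3n}{\cos\alpha}\,.
\]
\end{thm}
\begin{proof}
Choose $B\in\supp g$, and apply Lemma~\ref{lem:sector} to the restriction of $f$ given by Corollary~\ref{cor:nilpotent}. Adding $B$ to the resulting transversal gives
\[
\tau(\supp f)\leq n+\frac{3m(m+1)n}{\cos\alpha}\leq\frac{7m^2n}{\cos\alpha}\,.
\]
The second bound follows from Lemma~\ref{lem:both} with $t_j=7j^2n/\cos\alpha$.
\end{proof}

\subsection{A larger lower bound from square-zero forms}

\begin{lem}\label{lem:squarezero}
For every $a\geq0$ there is a complex form $z_a$ of degree $2^a$ with $z_a\star z_a=0$ and $\tau(\supp z_a)=4^a$.
\end{lem}
\begin{proof}
Let $\omega$ be a primitive cube root of unity. On $\{0,1,2,3,4\}$ put
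\[
q:=x_0(x_1+x_2+x_3+x_4)+(x_1x_2+x_3x_4)+\omega\,(x_1x_3+x_2x_4)+\omega^2(x_1x_4+x_2x_3)\,.
\]
The value of $q\star q$ on $\{1,2,3,4\}$ is $2(1+\omega^2+\omega^4)=0$. Each triangle in $\{1,2,3,4\}$ carries each of the weights $1,\omega,\omega^2$ once. So the value on a four-element set containing $0$ is $2(1+\omega+\omega^2)=0$. Hence $q\star q=0$.

Let $z_0$ be a single variable. Given $z_a$, take five copies of it on disjoint ground sets, and let $z_{a+1}$ be the result of substituting them for the five variables of $q$. The copies commute and have $\star$-square zero, so this substitution is a homomorphism of set algebras. It follows that $z_{a+1}\star z_{a+1}=0$.

All ten coefficients of $q$ are nonzero. Hence the members of $\supp z_{a+1}$ are exactly the unions of two members of the supports of two different copies. A set meets all these unions if and only if it is a transversal for at least four of the five copies. Thus $\tau(\supp z_{a+1})=4\,\tau(\supp z_a)$.
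\end{proof}

\begin{thm}\label{thm:lower}
If $m$ is a power of two and $m$ divides $n$, then $\tau(m,n)\geq2mn$.
\end{thm}
\begin{proof}
Write $m=2^a$ and $n=rm$. Take $2r$ copies $y_1,y_1',\dots,y_r,y_r'$ of $z_a$ on disjoint ground sets, and set
\[
f:=\sum_{j=1}^r(y_j+y_j')\,,\qquad g:=(y_1-y_1')\star\dots\star(y_r-y_r')\,.
\]
These are nonzero forms of degrees $m$ and $n$. Since $(y_j+y_j')\star(y_j-y_j')=0$ for every $j$, they form a zero pair. Finally, $\tau(\supp f)=2r\cdot4^a=2mn$.
\end{proof}

\begin{rem}
The bound $2mn$ exceeds~\eqref{eq:pouzet} by $(m-1)(n-1)$. So $\tau(m,n)>\tau^+(m,n)$ for the parameters of Theorem~\ref{thm:lower} with $m\geq2$, and the hypothesis on $f$ in Theorem~\ref{thm:main} cannot be dropped.
\end{rem}

\section{Conclusion and Outlook}\label{sec:conclusion}

Table~\ref{tab:summary} collects our results. For a nonnegative or generic factor, the quadratic upper bound contemplated by Pouzet holds, and in the nonnegative case his lower bound is exact. The proof needs only the commutation of number operators with multiplication (Theorem~\ref{thm:exchange}) and the choice of a maximal union (Lemma~\ref{lem:union}).

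\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
values of $f$ & largest $\tau(\supp f\cup\supp g)$ & reference\\
\midrule
nonnegative & $=(m+1)(n+1)-2$ & Theorem~\ref{thm:sharp}\\
algebraically independent & $\leq(m+1)(n+1)-2$ & Theorem~\ref{thm:main}\\
in $\Sigma_\alpha$, $\alpha<\pi/2$ & $\leq7m^3n/\cos\alpha$ & Theorem~\ref{thm:sector}\\
arbitrary, with $m=2^a$ dividing $n$ & $\geq2mn$ & Theorem~\ref{thm:lower}\\
\bottomrule
\end{tabular}
\caption{Transversality of zero pairs $(f,g)$ of type $(m,n)$. The factor $g$ is unrestricted in every row.}\label{tab:summary}
\end{table}

The case of arbitrary coefficients remains open. It does, however, reduce to a question about a single form. Let $\eta(m,n)$ be the supremum of $\tau(\supp z)$ over all forms $z$ of degree $m$ with $z^{\star(n+1)}=0$.

\begin{prop}
For all $m,n\geq1$,
\[
\tau(m,n)\leq m+n+\eta(m,n)+\eta(n,m)\,,\qquad\eta(m,n)\leq\max_{1\leq j\leq n}\tau(m,jm)\,.
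\]
In particular, $\tau$ is bounded by a polynomial if and only if $\eta$ is.
\end{prop}
\begin{proof}
For the first inequality, apply Corollary~\ref{cor:nilpotent} to both $(f,g)$ and $(g,f)$. For the second, let $z\neq0$ satisfy $z^{\star(n+1)}=0$, and take $j$ maximal with $z^{\star j}\neq0$. Then $1\leq j\leq n$, and $(z,z^{\star j})$ is a zero pair of type $(m,jm)$.
\end{proof}

Lemma~\ref{lem:squarezero} shows that $\eta(m,1)\geq m^2$ when $m$ is a power of two. The substitution used in its proof multiplies both degrees and transversalities. A single square-zero form of degree $m\geq2$ and transversality greater than $m^2$ would therefore rule out every quadratic bound on $\tau$. We do not know whether such a form exists.

\end{document}
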